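# Strongly sublinear separators and subexponential algorithms for paths and cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of finding a minimum-weight directed path or cycle on exactly $k$ vertices. We show that on every hereditary class with balanced separators of size $\mathcal O(n^\beta)$, where $\frac13\le\beta<1$, it can be solved deterministically in time $2^{\tilde{\mathcal O}(k^{2\beta/(1+\beta)})}n^{\mathcal O(1)}$. We also prove that, under the Exponential Time Hypothesis, the exponent $\frac{2\beta}{1+\beta}$ is optimal for paths whenever $\beta>\frac13$.

## 1 Introduction

We write *$k$-Path* for the following problem: given an $n$-vertex digraph with integer arc weights, find a directed path on exactly $k$ vertices of minimum weight. The problem *$k$-Cycle* is defined analogously. The undirected and unweighted versions are special cases. Colour-coding [2] solves both problems in time $2^{\mathcal O(k)}n^{\mathcal O(1)}$, and the Exponential Time Hypothesis (ETH) rules out $2^{o(k)}n^{\mathcal O(1)}$ in general graphs [8].

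Faster algorithms exist in restricted classes. Bidimensionality [4] finds undirected, unweighted paths in subexponential time in graphs excluding a minor. To handle directions and weights, Fomin, Lokshtanov, Marx, Pilipczuk, Pilipczuk, and Saurabh [6] introduced pattern covering, which gives randomised $2^{\tilde{\mathcal O}(\sqrt k)}n^{\mathcal O(1)}$ algorithms for apex-minor-free graphs. Nederlof [16] gave a deterministic algorithm for planar graphs. Randomised subexponential algorithms were also obtained by Marx and Pilipczuk [12] for graphs of polynomial growth, and by Marx, Pilipczuk, and Pilipczuk [13] for graphs excluding any fixed minor.

All these classes have small separators. A *balanced separator* of an $n$-vertex graph is a vertex set whose deletion leaves only components with at most $2n/3$ vertices. A hereditary class has *strongly sublinear separators* if its members have balanced separators of size $\mathcal O(n^\beta)$ for some $\beta<1$. The algorithms above rely on excluded minors or on small balls, and general classes with strongly sublinear separators have neither. As far as we know, it has remained open whether separators alone make $k$-Path subexponential in $k$, even without directions and weights. We prove that they do.

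**Theorem 1.** *Let $\frac13\le\beta<1$, and let $\mathcal G$ be a hereditary class whose $n$-vertex members have balanced separators of size $\mathcal O(n^\beta)$. On digraphs with underlying graph in $\mathcal G$, both $k$-Path and $k$-Cycle can be solved deterministically in time*
$$2^{\tilde{\mathcal O}\left(k^{2\beta/(1+\beta)}\right)}n^{\mathcal O(1)}.$$

The case $\beta=\frac12$ gives the exponent $\frac23$. It covers 1-planar graphs and every proper minor-closed class [1]. For the latter, we know of no earlier deterministic subexponential algorithm for the directed problem. For intersection graphs of balls of bounded ply in $\mathbb R^d$, the separators of [14] give the exponent $1-\frac1{2d-1}$. Davies, Georgakopoulos, Hatzel, and McCarty [3] proved that intersection graphs of spheres in $\mathbb R^d$ with no $K_{s,s}$ subgraph have separators of size $\tilde{\mathcal O}(n^{1-1/(2d+8)})$. This yields the following, with no representation needed as input.

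**Corollary 2.** *For fixed $d,s\ge2$, on intersection graphs of spheres in $\mathbb R^d$ with no $K_{s,s}$ subgraph, $k$-Path and $k$-Cycle can be solved in time $2^{\mathcal O(k^{1-1/(4d+16)})}n^{\mathcal O(1)}$.*

The planar case suggests that the right exponent should be $\beta$. Our second result shows that it is not.

**Theorem 3.** *Assume ETH. For every $\frac13<\beta<1$, there is a hereditary class with balanced separators of size $\mathcal O(n^\beta)$ on which $k$-Path cannot be solved in time $2^{\mathcal O(k^{2\beta/(1+\beta)-\varepsilon})}n^{\mathcal O(1)}$ for any $\varepsilon>0$, even with weights in $\{0,1\}$.*

One step of our argument loosely resembles the proof of the separator theorem of [3]. There, an obstruction to small separators is pruned to a minimal system of short paths, and these paths are played against nested spheres that they must cross. We work with the spheres of an auxiliary metric. If a set of terminals were well connected by short paths, then a few of the paths would form a small subgraph of large treewidth. Hence the terminals can be separated by many nested spheres, and a path on $k$ vertices crosses a typical one only rarely.

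The remaining difficulty is that these spheres can be very large, so we cannot guess where the path crosses them. We instead reroute the path so that every crossing lies in a small known set or in a region that the path visits few times.

**Paper structure.** Section 2 collects definitions and tools. Section 3 constructs decompositions from nested spheres. We prove Theorem 1 in Section 4 and Theorem 3 in Section 5. Section 6 lists some open problems.

## 2 Preliminaries

Graphs are finite, logarithms are binary, and $\tilde{\mathcal O}$ hides factors polylogarithmic in its argument. Undirected notions applied to a digraph refer to its underlying graph. Running times suppress a polynomial dependence on the bit length of the weights.

**Separable graphs.** For $c\ge1$, a graph is *$(c,\beta)$-separable* if every subgraph $H$ satisfies $\operatorname{tw}(H)+1\le c|V(H)|^\beta$. Removing balanced separators recursively and summing a geometric series shows that the graphs in Theorem 1 are $(c,\beta)$-separable for some fixed $c$. Conversely, the $(c,\beta)$-separable graphs form a hereditary class with balanced separators of size at most $cn^\beta$. Implicit constants may depend on $c$ and $\beta$.

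**Expanders.** Cubic expanders have linear treewidth; see [7]. We may therefore fix $\xi\in(0,1]$ such that, for every positive integer $W$, some $W$-vertex graph $F$ of maximum degree at most three has $\operatorname{tw}(F)+1\ge\xi W$. We set $\alpha=\xi/20$.

**Requests and realisations.** A *request* is a triple $(x,x',\ell)$ consisting of two vertices, its *ends*, and an integer $\ell\ge0$. The *size* of a list of requests is the sum of their values $\ell$.

Let $U$ be a vertex set containing none of the ends. A *realisation in $U$* assigns to each request a directed path from $x$ to $x'$ with exactly $\ell$ internal vertices, all in $U$, such that no two paths share an internal vertex. We allow $x=x'$, in which case the path is a cycle. The weight of a realisation is the sum of the weights of its paths. To *split* a request at a vertex $z$ is to replace it by two *pieces* $(x,z,\ell_1)$ and $(z,x',\ell_2)$ with $\ell_1+\ell_2=\ell-1$.

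For $U'\subseteq U$, a *visit* of a realisation to $U'$ is a maximal subpath whose interior is non-empty and contained in $U'$. The visits realise a list of requests in $U'$. Replacing them by any other realisation of that list in $U'$ again gives a realisation of the original list.

We use colour-coding in the following form.

**Theorem 4** (Alon, Yuster, and Zwick [2]). *A minimum-weight realisation of a single request $(x,x',\ell)$ in a given set, if there is one, can be found deterministically in time $2^{\mathcal O(\ell)}n^{\mathcal O(1)}$.*

## 3 Short paths and nested spheres

In this section, $G$ is a $(c,\beta)$-separable graph. We first find a metric that spreads out a given set of terminals. The device of sampling a subgraph of large treewidth from a concurrent flow goes back to Grohe and Marx [7].

**Lemma 5.** *For each integer $K\ge2$, there is an integer $W=\mathcal O(K^\beta\log K)$ with the following property. Given $X\subseteq V(G)$ with $|X|\ge1/\alpha$, we can compute in polynomial time non-negative numbers $\eta$ and $\lambda(v)$, for $v\in V(G)$, such that*
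$$K\eta+\sum_v\lambda(v)=W,$$
*and, if each edge $uv$ has length $\lambda(u)+\lambda(v)+2\eta$, the average of $\min\{1,\operatorname{dist}(x,x')\}$ over $(x,x')\in X^2$ is at least $\alpha$.*

*Proof.* Maximising this average is a linear program of polynomial size. Suppose that its optimum is less than $\alpha$.

Consider the following game. One player chooses $(\eta,\lambda)$. For every ordered pair of distinct terminals, the other player either chooses a path between them and pays its length, or passes and pays one. The payoff is the total payment divided by $|X|^2$. By the minimax theorem, the second player has a mixed strategy with payoff less than $\alpha$ against every $(\eta,\lambda)$.

Apply this strategy to a uniformly random pair in $X^2$, and let $p_v$ be the probability that it produces a path containing $v$. It produces no path with probability at most $\alpha+1/|X|\le2\alpha$. Playing $\lambda(v)=W$, or $\eta=W/K$, against it shows that
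$$p_v\le 1/W\quad\text{for every }v,\qquad\text{and}\qquad\sum_vp_v\le K/W.$$

Take the $W$-vertex graph $F$ from Section 2. Assign independent uniform terminals to its vertices. For each edge of $F$, oriented arbitrarily, apply the strategy independently to the terminals at its ends. Partition $E(F)$ into four matchings, and let $L_j(v)$ count the paths through $v$ arising from the $j$th matching. The outcomes within one matching are independent, so
$$\mathbb E\big[2^{L_j(v)}-1\big]\le(1+p_v)^{W/2}-1\le Wp_v.$$
The expected number of edges receiving no path is at most $3\alpha W$. By Markov's inequality, there is an outcome in which at most $9\alpha W<\xi W/2$ edges receive no path and
$$\sum_{j,v}\big(2^{L_j(v)}-1\big)\le12K.$$

Let $F'$ be $F$ without the edges that received no path, so $\operatorname{tw}(F')+1\ge\xi W/2$. Let $H$ be the union of the paths. It has at most $12K$ vertices, each on at most $4\log(12K+1)$ paths.

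For each non-isolated vertex $a$ of $F'$, the paths of its incident edges form a connected subgraph $H_a$. Adjacent vertices give intersecting subgraphs. In a tree-decomposition of $H$, replace each bag by the set of all $a$ for which $H_a$ meets that bag. After adding singleton bags for isolated vertices, we obtain a tree-decomposition of $F'$. Hence
$$\xi W/2\le8c(12K)^\beta\log(12K+1).$$
Choosing $W$ to be the least integer violating this inequality proves the lemma. ∎

The next lemma is the region-growing argument of Leighton and Rao [10].

**Lemma 6.** *In the setting of Lemma 5, let $m=|X|$ and $\rho=\alpha/(8\lceil\log m\rceil)$. We can find in polynomial time sets $X_0,X_1\subseteq X$, each of size at least $\alpha m/4$, at distance at least $\rho$ from each other.*

*Proof.* At least $\alpha m^2/2$ ordered pairs of terminals are at distance greater than $\alpha/2$.

Suppose that a ball of radius $\alpha/8$ contains at least $m/8$ terminals. Let $X_0$ consist of these, and let $X_1$ consist of the terminals at distance greater than $\alpha/4$ from its centre. Each pair above has a member in $X_1$, so $|X_1|\ge\alpha m/4$, as required.

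Otherwise, repeatedly pick a remaining terminal. Take the least $i\ge0$ such that its ball of radius $(i+1)\rho$ contains at most twice as many remaining terminals as its ball of radius $i\rho$. Declare the remaining terminals of the smaller ball a cluster, and remove those of the larger ball. Since $i\le\log m$, each cluster has fewer than $m/8$ terminals. The clusters are more than $\rho$ apart and contain at least $m/2$ terminals in total. They can therefore be divided into two groups with at least $m/8$ terminals each. ∎

We now cut along a sphere around $X_0$ and recurse.

A *dissection* of $G$ is a rooted binary tree whose nodes, called *cells*, are vertex sets. The root is $V(G)$. Each non-leaf cell $C$ is partitioned into a *separator* $S_C$ and its two children, any of which may be empty. An edge is *severed* if its ends lie in different children of some cell.

We write $\partial C$ for the union of the separators of the proper ancestors of $C$. An edge with exactly one end in $C$ is either severed or has its other end in $\partial C$. The *width* of the dissection is the maximum of $|\partial C|$. The dissection *clears* $X$ if no leaf meets $X$.

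**Lemma 7.** *Suppose that $G$ has at most $n$ vertices, $X\subseteq V(G)$ has at most $m$ vertices, and $n,m,t\ge2$. In time polynomial in $n$, $m$, and $t$, we can compute a list of $\mathcal O(t\log n)$ dissections clearing $X$ such that:*

- *each has height $\mathcal O(\log m)$ and width $\mathcal O\big(t^{\beta/(1-\beta)}\log^{\mathcal O(1)}(tm)\big)$;*
- *every edge is severed in less than a $1/t$ fraction of them.*

*Proof.* Given positive edge costs, we first construct one dissection that severs at most a $1/(2t)$ fraction of the total cost. We choose the parameter $K$ below.

A cell $C$ disjoint from $X$ becomes a leaf. If $0<|X\cap C|<1/\alpha$, set $S_C=X\cap C$, with children $C\setminus X$ and $\varnothing$. Otherwise, apply Lemmas 5 and 6 to $G[C]$ and $X\cap C$. Put $f(v)=\min\{\rho,\operatorname{dist}(v,X_0)\}$. For $\theta\in(0,\rho)$, let
$$S_C=\{v\in C:\lambda(v)>\eta\text{ and }|f(v)-\theta|\le4\lambda(v)\}.$$
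Divide $C\setminus S_C$ into two children according to whether $f(v)<\theta$. One child misses $X_0$ and the other misses $X_1$, so the resulting height is $\mathcal O(\log m)$.

For uniformly random $\theta$, the expected size of $S_C$ is at most $8W/\rho$. Consider an edge whose ends lie on different sides of $\theta$, and let $z$ be an end maximising $\lambda$. If $\lambda(z)>\eta$, then the edge has length at most $4\lambda(z)$, so $z\in S_C$. Thus only edges of length at most $4\eta$ can be severed at $C$, each with probability at most $4W/(K\rho)$.

By Markov's inequality, some $\theta$ gives $|S_C|\le24W/\rho$ and severs at most a $12W/(K\rho)$ fraction of the cost of $G[C]$. There are only polynomially many different outcomes, so we can find such a $\theta$.

Cells at the same depth are disjoint. Hence the width is $\mathcal O(W\log^2m)$, and the severed fraction is $\mathcal O(K^{\beta-1}\log K\log^2m)$. Taking $K$ to be a sufficiently large constant multiple of $(t\log^3(tm))^{1/(1-\beta)}$ gives both required bounds.

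Now start with unit costs and repeat the construction $R=\lceil8t\log n\rceil$ times, each time doubling the costs of the severed edges. The final total cost is at most $n^2(1+1/(2t))^R$. An edge severed $j$ times therefore satisfies $j\le2\log n+0.73R/t<R/t$. ∎

For $X=V(G)$, Lemma 7 is an edge version of a theorem of Dvořák [5], which builds on Plotkin, Rao, and Smith [17]. We also need the precise power of $t$, and the fact that the width depends on $m$ rather than $n$.

## 4 The algorithm

In this section, we prove Theorem 1. By Theorem 4, we may assume that $\log n\le k\le n$ and that $k$ exceeds any fixed constant. Set
$$\gamma=\frac{2\beta}{1+\beta},\qquad b=\lceil k^{1-\gamma}\rceil,\qquad t=b^2.$$
Then $k/b$ and $t^{\beta/(1-\beta)}$ are $\mathcal O(k^\gamma)$. So is $b$, because $\beta\ge\frac13$.

**Regions and subproblems.** Apply Lemma 7 with $X=V(G)$ and with $k$ in place of $t$. One of the dissections severs no edge of a fixed optimal solution. We try each dissection $\mathcal T$ in turn and delete its severed edges. We call its cells *regions*. Thus $\mathcal T$ has height $\mathcal O(\log n)$, width $k^{\mathcal O(1)}$, and empty leaves. All outside neighbours of a region $D$ now lie in $\partial D$. In particular, no edge joins two regions that are incomparable in $\mathcal T$.

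A *subproblem* is a tuple $(D,U,B,k')$, where $D$ is a region, $U\subseteq D$, the set $B$ is disjoint from $U$, and $k'\le k$. To solve it is to find an optimal realisation in $U$, or determine that none exists, for every list of at most $A$ requests with ends in $B$ and size at most $k'$. We fix the integer $A\le k$ below.

It suffices to solve
$$\big(V(G),\ V(G)\setminus\{s,s'\},\ \{s,s'\},\ k\big)$$
for all vertices $s,s'$, possibly equal. In every subproblem that arises, $B$ is contained in the union of $\{s,s'\}$, $\partial D$, and $\mathcal O(\log n)$ sets of size at most $k$. Hence $|B|\le k^{\mathcal O(1)}$, with an exponent independent of $A$.

Fix a subproblem $\Pi=(D,U,B,k')$. A visit to a region $E$ means a visit to $U\cap E$.

**Marked vertices.** For each region $E$ at or below $D$, we define a set $Y(E)\subseteq U\cap E$. The construction is a simple form of the representative families of Monien [15].

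Consider each request $(x,x',\ell)$ with $x,x'\in B\cup\partial E$ and $1\le\ell\le k/b$. Repeatedly choose a lightest realisation in $U\cap E$ that is internally disjoint from those already chosen for this request. Stop after $k$ choices, or when none remains. Let $Y(E)$ be the union of all chosen interiors. It has size $k^{\mathcal O(1)}$, and Theorem 4 computes it in time $2^{\mathcal O(k/b)}n^{\mathcal O(1)}$.

**Lemma 8.** *Consider a realisation in $U\cap E$ of a list of size at most $k$ with ends in $B\cup\partial E$. The list has a realisation of no greater weight in which every path with between $1$ and $k/b$ internal vertices meets $Y(E)$.*

*Proof.* Suppose that such a path $P$ avoids $Y(E)$. Then $P$ was available at every step of the construction for its request. Consequently, $k$ internally disjoint paths were chosen, none heavier than $P$. The other paths of the realisation have fewer than $k$ internal vertices in total, so one of the chosen paths can replace $P$. Repeat as necessary. ∎

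**Pockets and the core.** The *crown* of $E$ consists of the regions at or below $E$ that meet $Y(E)$ or lie fewer than $\log k$ levels below $E$. It is a subtree rooted at $E$ with $k^{\mathcal O(1)}$ nodes. A *successor* of $E$ is a region outside the crown whose parent is in the crown. Every successor avoids $Y(E)$ and lies at least $\log k$ levels below $E$.

An *expansion* is a set $\mathcal E$ of regions that contains $D$ and in which every other member is a successor of a member. Its *pockets* are the successors of its members that do not themselves belong to $\mathcal E$. Its *core* $M$ is the set of vertices of $U$ lying in no pocket.

Pockets are pairwise disjoint and non-adjacent. The core is covered by the separators in the crowns of the members of $\mathcal E$. So if $|\mathcal E|\le k+1$, then both $|M|$ and the number of pockets are $k^{\mathcal O(1)}$.

**Lemma 9.** *For every realisable list of $\Pi$, there are an expansion $\mathcal E$ and an optimal realisation that visits each pocket at most $2b$ times and uses at least $b(|\mathcal E|-1)$ vertices of the core.*

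*Proof.* Start with $\mathcal E=\{D\}$ and any optimal realisation. Suppose that a pocket $E$ has more than $2b$ visits. Their ends lie in $B\cup\partial E$, and fewer than $b$ of them have more than $k/b$ internal vertices. By Lemma 8, we can reroute the visits, without increasing the weight, so that more than $b$ of them meet $Y(E)$.

Add $E$ to $\mathcal E$. All of $Y(E)$ joins the core, and nothing outside $E$ changes. Thus the number of core vertices used grows by at least $b$. Repeating this step proves the lemma. ∎

Consider each expansion with $j=|\mathcal E|-1\le k'/b$. Apply Lemma 7 to $G[U]$, the core $M$, and $t$. This gives $k^{\mathcal O(1)}$ dissections of height $\mathcal O(\log k)$. Their widths are bounded by a number $w=\tilde{\mathcal O}(k^\gamma)$, which we can take to be the same for all subproblems. We now fix
$$A=w+2b+\lceil k/b\rceil=\tilde{\mathcal O}(k^\gamma).$$
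Since $k$ is large, $A\le k$.

For each such expansion, each of its pockets $E$, and each leaf $C$ of each of these dissections, we create the following *children* of $\Pi$:
$$\begin{aligned}
\Pi_E&=(E,\ U\cap E,\ B\cup\partial E,\ k'-bj),\\
\Pi_{E,C}&=(E,\ C\cap E,\ B\cup\partial E\cup\partial C,\ k'-bj).
\end{aligned}$$
Here $\partial E$ refers to $\mathcal T$, and $\partial C$ to the dissection containing $C$. These children maintain the stated bound on $B$.

**Lemma 10.** *Given solutions to its children, $\Pi$ can be solved in time $2^{\mathcal O(A\log^2k)}n^{\mathcal O(1)}$.*

*Proof.* There are $k^{\mathcal O(A)}$ choices of a list, an expansion, and one of its dissections. For each choice, we try every way of carrying out the following steps. For each list, we keep the lightest realisation obtained.

1. Choose a set $I$ of at most $k/t$ pockets. Split the requests at the vertices of a set $Z\subseteq M$ of size at most $4k/b$, using each vertex once. Assign some pieces to pockets $E\in I$, and look up the resulting lists in $\Pi_E$. Send all other pieces to the root of the dissection. Let $U^*$ be $U$ without $Z$ and the pockets in $I$.
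2. At a non-leaf cell $C$, split the pieces received at distinct vertices of $S_C\cap U^*$. Distribute the resulting pieces between the two children, and optimise recursively for each child separately.
3. At a leaf $C$, realise each piece of size zero by an arc. Distribute the other pieces among the pockets $E\notin I$, and look up the resulting lists in $\Pi_{E,C}$.

A branch fails if an arc is missing, or if a list is unrealisable or outside the scope of the child consulted.

At most $\mathcal O(A)$ pieces reach any cell. Hence each step has $k^{\mathcal O(A)}$ options. The height is $\mathcal O(\log k)$, which gives the running time.

The following sets are pairwise disjoint: $Z$, the sets $U\cap E$ for $E\in I$, the sets $S_C\cap U^*$, and the sets $C\cap E$ for leaves $C$ and pockets $E\notin I$. Every successful branch therefore gives a realisation in $U$.

It remains to show that some branch is optimal. Take the expansion and realisation from Lemma 9. The realisation has at most $k$ arcs inside $U$, so one of the dissections severs at most $k/t$ of them. Let $I$ consist of the pockets containing an end of one of these severed arcs. As pockets are non-adjacent, each arc contributes at most one pocket. Let $Z$ consist of the core vertices that are ends of these arcs or of visits to pockets in $I$. Then $|Z|\le4bk/t=4k/b$.

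Split the realisation at $Z$. Each visit to a pocket in $I$ becomes a piece, which we assign to that pocket. Every other piece has its interior in $U^*$, and no severed arc joins two of its internal vertices. At each non-leaf cell $C$, split the pieces at all their vertices in $S_C$. The interior of each resulting piece then lies in one child, to which we send it.

A leaf $C$ contains no core vertex. So each piece of positive size reaching $C$ is a subpath of a visit to some pocket $E\notin I$. Each of its ends is an end of that visit or lies in $\partial C$. Counting these pieces by their first vertices shows that $E$ receives at most $2b+|\partial C|\le A$ of them, all with ends in $B\cup\partial E\cup\partial C$.

Finally, the realisation has at most $k'-bj$ internal vertices outside the core. Thus every list that we look up is within the scope of the corresponding child. Each answer is no heavier than the pieces it replaces, so this branch is optimal. ∎

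It remains to count the subproblems.

*Proof of Theorem 1.* Solve the initial subproblems recursively using Lemma 10. There are $k^{\mathcal O(j+1)}$ expansions with $j+1$ members. Together they produce $k^{\mathcal O(j+1)}$ children, each with the size bound reduced by $bj$.

Each recursive call descends at least $\log k$ levels in $\mathcal T$. A chain of calls therefore has length at most $L=\mathcal O(\log n/\log k)$, and its values of $j$ sum to at most $k/b$. There are $2^{\mathcal O(L+k/b)}$ possible sequences of these values. The total number of calls is consequently
$$k^{\mathcal O(L+k/b)}=n^{\mathcal O(1)}2^{\mathcal O(k^\gamma\log k)}.$$
Each call, including the construction of its marked sets and dissections, takes time $2^{\tilde{\mathcal O}(k^\gamma)}n^{\mathcal O(1)}$. There are polynomially many choices of $\mathcal T$, $s$, and $s'$, so the theorem follows. ∎

## 5 The lower bound

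In this section, we prove Theorem 3. By ETH and the Sparsification Lemma [8], 3-SAT with $\nu$ clauses cannot be solved in time $2^{o(\nu)}$, even if each variable has a bounded number of occurrences. Fix such a formula, with $\nu$ sufficiently large.

Keep $\gamma=2\beta/(1+\beta)$, and let $0<\varepsilon<\gamma$. Since $\beta>\frac13$ and $\big(1+\frac{1-\beta}{2\beta}\big)\gamma=1$, we can choose $\sigma$ with
$$\frac{1-\beta}{2\beta}<\sigma<1\qquad\text{and}\qquad(1+\sigma)(\gamma-\varepsilon)<1.\tag{1}$$

**Grouping the variables.** We first distribute the formula over a small network, following the approach of Marx [11]. Take a hypercube with $m=2^d=\Theta(\nu^{1-\sigma})$ nodes. Distribute the variables and clauses evenly among its nodes.

For each occurrence, we choose a walk from the node of the variable to the node of the clause. By Kőnig's edge-colouring theorem, these pairs of nodes can be partitioned into $\mathcal O(\nu/m)$ partial permutations. Beneš routing finds, in polynomial time, walks for any permutation such that each node lies on $\mathcal O(d)$ of them; see [9].

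Let $V_g$ be the set of variables whose walks visit the node $g$. Add one common dummy variable to every $V_g$, and pad with private dummy variables so that all these sets have size
$$r=\Theta(d\nu/m)=\Theta(\nu^\sigma\log\nu).$$
Let $\mathcal A_g\subseteq\{0,1\}^r$ consist of the assignments to $V_g$ that satisfy the clauses placed at $g$. The nodes containing any one variable form a connected set. Hence the formula is satisfiable if and only if there are assignments $a_g\in\mathcal A_g$ that agree on shared variables across every hypercube edge.

**Locks.** A *lock* has vertices $\mathsf{up}(p)$ and $\mathsf{down}(p)$ for every binary word $p$ of length at most $r$, and a vertex $\mathsf{gate}(p)$ when $p$ is non-empty. For non-empty $p$, let $p^-$ be obtained by deleting its last bit, and $\bar p$ by flipping that bit. The arcs are
$$\mathsf{up}(p)\to\mathsf{gate}(p)\to\mathsf{up}(p^-),\qquad
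\mathsf{down}(p^-)\to\mathsf{gate}(p)\to\mathsf{down}(\bar p).$$

**Observation 11.** *For $a,a'\in\{0,1\}^r$, a lock contains disjoint paths from $\mathsf{up}(a)$ to $\mathsf{up}(\varnothing)$ and from $\mathsf{down}(\varnothing)$ to $\mathsf{down}(a')$ if and only if $a=a'$. In that case, both can be chosen to have $2r$ arcs.*

*Proof.* For non-empty $p$, let $T_p$ consist of all vertices indexed by words with prefix $p$, except $\mathsf{gate}(p)$. The only arc leaving $T_p$ ends at $\mathsf{gate}(p)$, and the only arc entering it starts at $\mathsf{gate}(\bar p)$.

So the first path contains $\mathsf{gate}(p)$ for every non-empty prefix $p$ of $a$. The second contains $\mathsf{gate}(\bar p)$ for every non-empty prefix $p$ of $a'$. If $a\ne a'$, the first differing bit gives a common vertex. If $a=a'$, the direct ascent and descent are disjoint. ∎

**The digraph.** For each node $g$, neighbour $g'$, and variable $x\in V_g\cap V_{g'}$, create a *stage* consisting of two locks, numbered $0$ and $1$. For $a\in\mathcal A_g$, its *$a$-entrance* and *$a$-exit* are $\mathsf{up}(a)$ and $\mathsf{down}(a)$ in lock $a(x)$.

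The stages with the same ordered pair $(g,g')$ form a *block*. Order each block according to one fixed ordering of the variables, and concatenate the $d$ blocks belonging to $g$.

A *short wire* is a directed path with $r$ new internal vertices, and a *long wire* is one with $r^2$. For each $a\in\mathcal A_g$, join the $a$-exit of each stage of $g$ to the $a$-entrance of the next. Use a short wire within a block and a long wire between blocks.

Number the hypercube nodes $1,\dots,m$, and add *junctions* $s_0,\dots,s_m$. For each $a\in\mathcal A_g$, add a long wire from $s_{g-1}$ to the $a$-entrance of the first stage of $g$, and another from the $a$-exit of its last stage to $s_g$.

For each hypercube edge $gg'$ with $g<g'$, each $x\in V_g\cap V_{g'}$, and each $i\in\{0,1\}$, create a *port*. This is a three-vertex path $v_1v_2v_3$ with arcs in both directions. Attach it to the two stages corresponding to this edge and variable as follows:

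- for lock $i$ of the stage of $g$, add the arcs $\mathsf{up}(\varnothing)\to v_1$ and $v_3\to\mathsf{down}(\varnothing)$;
- for lock $1-i$ of the stage of $g'$, add the arcs $\mathsf{up}(\varnothing)\to v_3$ and $v_1\to\mathsf{down}(\varnothing)$.

Let $q\le mdr$ be the number of stages, which equals the number of ports. Give weight zero to the arcs leaving $s_0$, entering $s_m$, or entering the middle vertex of a port. All other arcs have weight one.

Let $k$ be the number of vertices on a route from $s_0$ to $s_m$ that, in every stage, ascends one lock directly, crosses its port, and descends directly. Then
$$k=\mathcal O(mdr^2)=\tilde{\mathcal O}(\nu^{1+\sigma}).$$

**Lemma 12.** *The formula is satisfiable if and only if there is a directed path on $k$ vertices of weight at most $(k-1)-(q+2)$.*

*Proof.* Given consistent assignments $a_g$, follow their wires and pass directly through the corresponding locks and ports. Two stages sharing a pair of ports use the same lock number, and hence different ports. We obtain a path on $k$ vertices with $q+2$ arcs of weight zero.

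Conversely, a path with at least $q+2$ arcs of weight zero must run from $s_0$ to $s_m$ and contain the middle vertex of every port. It therefore crosses each port completely, returning to the lock from which it came. As all wires point forwards, the path passes through each stage once, and within a single lock. It uses at most one port in each stage. There are as many ports as stages, so it uses exactly one.

By Observation 11, the path leaves each stage with the assignment with which it entered. It thus determines one assignment $a_g\in\mathcal A_g$ for each $g$. Two stages sharing a pair of ports use different ports, so their assignments agree on the corresponding variable. ∎

**Lemma 13.** *The constructed digraph is $(c,\beta)$-separable for an absolute constant $c$.*

*Proof.* Any $j$ stages, together with their ports and the wires between them, have treewidth $\mathcal O(j)$. To see this, use the binary tree of words as the decomposition tree. In the bag of $p$, put all the port vertices, and all vertices indexed by $p$ or its children in all $2j$ locks. The ends of each wire lie in a common bag, so the wires can be added. Including the junctions in every bag shows likewise that the whole graph has treewidth $\mathcal O(q)$.

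Let $H$ be a subgraph with $N$ vertices. Delete an internal vertex from each long wire entirely contained in $H$. This removes at most $N/r^2$ vertices. Remnants of wires are pendant or isolated paths, and may be ignored. Each remaining component is then a junction, or lies in the two blocks and the ports of a single hypercube edge. These two blocks have at most $r$ stages each, in the same order, and their ports connect only stages in the same position.

Put $j=\lceil N^{1/3}\rceil$. If $j\ge r$, these components have treewidth $\mathcal O(j)$. Otherwise, classify the short wires entirely contained in $H$ by their position in their block modulo $j$. Some class has at most $N/(rj)\le j$ wires. After deleting an internal vertex from each of them, every component involves at most $2j$ stages.

In both cases,
$$\operatorname{tw}(H)+1=\mathcal O\big(\min\{q,N/r^2\}+N^{1/3}\big).$$
Since $q=\mathcal O(\nu\log^2\nu)$, inequality (1) gives $q^{1-\beta}\le r^{2\beta}$ for large $\nu$. Therefore
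$$\min\{q,N/r^2\}\le q^{1-\beta}(N/r^2)^\beta\le N^\beta,$$
and the lemma follows. ∎

*Proof of Theorem 3.* Consider the class of $(c,\beta)$-separable graphs, with $c$ from Lemma 13. Our digraph belongs to this class and can be constructed in time $2^{\mathcal O(r)}\nu^{\mathcal O(1)}=2^{o(\nu)}$. By (1), we have $k^{\gamma-\varepsilon}=o(\nu)$. An algorithm running in time $2^{\mathcal O(k^{\gamma-\varepsilon})}n^{\mathcal O(1)}$ would therefore, by Lemma 12, decide the formula in time $2^{o(\nu)}$. This contradicts ETH. ∎

## 6 Final remarks and open problems

Our lower bound uses directions to control the locks and weights to force the path through every port. The undirected, unweighted problem may therefore be easier than Theorem 1 suggests.

**Problem 14.** Can an undirected, unweighted path on $k$ vertices be found in time $2^{\tilde{\mathcal O}(k^\beta)}n^{\mathcal O(1)}$ in every hereditary class with balanced separators of size $\mathcal O(n^\beta)$?

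For proper minor-closed classes, our deterministic exponent $\frac23$ is larger than the randomised exponent $\frac12$ of [13]. By Theorem 3, closing this gap requires more than the size of their separators, unless ETH fails.

**Problem 15.** Is there a deterministic $2^{\tilde{\mathcal O}(\sqrt k)}n^{\mathcal O(1)}$ algorithm for $k$-Path on every proper minor-closed class?

## References

[1] N. Alon, P. Seymour, and R. Thomas. A separator theorem for nonplanar graphs. *J. Amer. Math. Soc.*, 1990.

[2] N. Alon, R. Yuster, and U. Zwick. Color-coding. *J. ACM*, 1995.

[3] J. Davies, A. Georgakopoulos, M. Hatzel, and R. McCarty. Strongly sublinear separators and bounded asymptotic dimension for sphere intersection graphs. arXiv preprint, 2025.

[4] E. D. Demaine, F. V. Fomin, M. Hajiaghayi, and D. M. Thilikos. Subexponential parameterized algorithms on bounded-genus graphs and $H$-minor-free graphs. *J. ACM*, 2005.

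[5] Z. Dvořák. On classes of graphs with strongly sublinear separators. *European J. Combin.*, 2018. arXiv:1710.03117.

[6] F. V. Fomin, D. Lokshtanov, D. Marx, Ma. Pilipczuk, Mi. Pilipczuk, and S. Saurabh. Subexponential parameterized algorithms for planar and apex-minor-free graphs via low treewidth pattern covering. *SIAM J. Comput.*, 2022.

[7] M. Grohe and D. Marx. On tree width, bramble size, and expansion. *J. Combin. Theory Ser. B*, 2009.

[8] R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *J. Comput. System Sci.*, 2001.

[9] F. T. Leighton. *Introduction to Parallel Algorithms and Architectures: Arrays, Trees, Hypercubes*. Morgan Kaufmann, 1992.

[10] T. Leighton and S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. *J. ACM*, 1999.

[11] D. Marx. Can you beat treewidth? *Theory Comput.*, 2010.

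[12] D. Marx and Ma. Pilipczuk. Subexponential parameterized algorithms for graphs of polynomial growth. *ESA*, 2017.

[13] D. Marx, Ma. Pilipczuk, and Mi. Pilipczuk. Pattern-sparse tree decompositions in $H$-minor-free graphs. Preprint, 2026.

[14] G. L. Miller, S.-H. Teng, W. Thurston, and S. A. Vavasis. Separators for sphere-packings and nearest neighbor graphs. *J. ACM*, 1997.

[15] B. Monien. How to find long paths efficiently. *Ann. Discrete Math.*, 1985.

[16] J. Nederlof. Detecting and counting small patterns in planar graphs in subexponential parameterized time. *STOC*, 2020.

[17] S. Plotkin, S. Rao, and W. D. Smith. Shallow excluded minors and improved graph decompositions. *SODA*, 1994.
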